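\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\near}[1]{\langle #1\rangle}

\title{Mixing and optimal rates of mixing for\\ Gibbs-Markov semiflows with infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the infinite measure semiflows of Melbourne and Terhesiu, namely suspensions over Gibbs-Markov maps whose roof function has tail index $\beta$. For every $\beta\in(0,1)$ we give a necessary and sufficient condition for mixing. For roof functions with bounded Lipschitz constants it reduces to the condition found by Caravenna and Doney in the independent case.

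We also obtain higher order asymptotics for every $\beta\in(0,1)$, and we prove that the exponent in the error term is optimal. For intermittent semiflows with Lipschitz roof function the error improves from $O(t^{-1/2+\eps})$ to $O(t^{-1})$. For general roof functions, a smooth tail guarantees mixing if and only if $\beta>(\sqrt3-1)/2$.
\end{abstract}

\paragraph{AMS Subject Classifications:} 37A25, 37A40, 60K05

\vspace{-2ex}
\paragraph{Keywords:} Krickeberg mixing, strong renewal theorem, operator renewal theory.

\section{Introduction}

For a semiflow $f_t$ preserving an infinite measure, the correlations $\rho_{v,w}(t)=\int v\,w\circ f_t$ of reasonable observables tend to zero. One asks whether they are asymptotic to a fixed function of $t$ times $\int v\int w$ (mixing in the sense of Krickeberg), and how large the error is. Both questions are governed by the return time $\varphi$ to a good cross-section. We take its tail to be regularly varying of index $-\beta$, $\beta\in(0,1)$, and we recall first what is known for independent return times and for maps.

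For independent return times, mixing is the strong renewal theorem. It always holds for $\beta>\frac12$~\cite{GL,Erickson}. For $\beta\le\frac12$ it can fail. Doney~\cite{Doney} gave a sufficient condition, and Caravenna and Doney~\cite{CD} found one that is necessary and sufficient. For maps, the operator renewal theory of Sarig~\cite{Sarig} and Gou\"ezel~\cite{G04} was carried over to infinite measure by Melbourne and Terhesiu~\cite{MT12} for $\beta>\frac12$, and by Gou\"ezel~\cite{G11} under Doney's condition. Terhesiu~\cite{T15,T16} obtained finer expansions from more detailed information on the tail.

In continuous time, Melbourne and Terhesiu~\cite[Theorem~2.2]{MT17} proved mixing for typical Gibbs-Markov semiflows with $\beta>\frac12$. When moreover $\mu(\varphi>t)=ct^{-\beta}+O(t^{-q})$ with $q\in(1,2\beta]$, they expanded $\rho_{v,w}(t)$ in powers of $t^{-(1-\beta)}$ with error $O(t^{-\kappa_0+\eps})$, where
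\begin{equation}\label{eq-old}
\kappa_0=\frac{\beta}{q}\,(q+1-2\beta)\le\frac12 .
\end{equation}
Bruin, Melbourne and Terhesiu~\cite{BMT} extended this to nonMarkov semiflows with the same exponent, removing the $\eps$ for $q<2\beta$. Mixing for $\beta>\frac12$ was proved under weaker hypotheses in~\cite{MT20}, along with a $\liminf$ result for $\beta\le\frac12$. Dolgopyat and N\'andori~\cite{DN} gave sufficient conditions for mixing that cover Markov intermittent semiflows for all $\beta\in(0,1)$. To our knowledge, no necessary and sufficient condition was known for these semiflows when $\beta\le\frac12$, and~\eqref{eq-old} has not been improved.

Here we answer both questions, for the class of semiflows in~\cite{MT17} and all $\beta\in(0,1)$. Theorem~\ref{thm-mix} characterises mixing. Theorem~\ref{thm-rate} gives an error exponent $\kappa$, which is strictly larger than $\kappa_0$ wherever the latter is defined. Theorem~\ref{thm-opt} shows that $\kappa$ cannot be increased. We do not consider $\beta\ge1$.

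\subsection{Illustrative examples}

\paragraph{Intermittent semiflows}
Consider the maps of~\cite{LSV},
\begin{equation}\label{eq-LSV}
f(x)=\begin{cases}x(1+2^\gamma x^\gamma), & 0\le x<\frac12\\ 2x-1, & \frac12\le x\le1\end{cases},\qquad \gamma>1,\quad \beta=1/\gamma,
\end{equation}
suspended under a typical Lipschitz roof function. For $\gamma<2$ and regular observables supported in a flow box over $[\frac12,1]$, we show that
\[
\rho_{v,w}(t)=\sum_{1\le j<1/(1-\beta)}d_j\,t^{-j(1-\beta)}\int v\int w+O(t^{-1}).
\]
The previous error $O(t^{-1/2+\eps})$ left the second term visible only for $\beta>\frac34$. It is now visible for all $\beta>\frac12$. For every $\gamma>1$, we show that $\rho_{v,w}$ agrees up to $O(t^{-1})$ with $\int v\int w$ times a scalar renewal density.

\paragraph{General roof functions}
In~\cite{MT17}, the Lipschitz constant of $\varphi$ on a partition element may be as large as $\varphi$ itself. In this generality, the optimal replacement for~\eqref{eq-old} is
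\[
\kappa=\min\Bigl\{q+1-2\beta,\ \frac{1+\beta^2}{1+\beta}\Bigr\}\quad(\beta\ge\tfrac12),
\qquad
\kappa=\frac{\beta(2+\beta)}{1+\beta}\quad(\beta\le\tfrac12).
\]
The fractions come from dependence. A return of length about $t$ can compensate exactly for a following return of length about $t^{1/(1+\beta)}$, and this is invisible in the distribution of $\varphi$. For $\beta\le(\sqrt3-1)/2$ the effect is strong enough to destroy mixing.

\subsection{Ingredients of the proofs}

From earlier work we use
\begin{itemize}
\item[(i)] The reduction of mixing, by a local limit theorem, to a bound on orbits with few returns~\cite{GL,Doney,CD,DN}. The local limit theorem is quoted from~\cite{MT20}. The form of our criterion and the idea behind its necessity are those of~\cite{CD}.
\item[(ii)] Weighted Wiener algebras of operators~\cite{Sarig,G04,MT17}, and Pollicott's formula~\cite{Pollicott} for the transform of $\rho_{v,w}$.
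\item[(iii)] Dolgopyat's use of a Diophantine condition to control high frequencies~\cite{Dolgopyat}.
\end{itemize}
To these we add
\begin{itemize}
\item[(iv)] A stopping time after which the roof function has bounded Lipschitz constants. (Reinducing is used in~\cite{BMT} for a different purpose, to obtain a Markov structure.)
\item[(v)] A short downward induction for weighted renewal measures. It rests on the classical device of differentiating the renewal equation, and it replaces the local large deviation estimates of~\cite{CD}.
\item[(vi)] A separate Wiener algebra for each scale of frequencies, in which inversion needs only a Neumann series.
\end{itemize}

The results are stated in Section~\ref{sec-main}. Part~\ref{part-ind} constructs the stopping time, Part~\ref{part-mix} treats mixing, and Part~\ref{part-rate} treats rates and their optimality.

\paragraph{Notation}
Both $x\ll y$ and $x=O(y)$ mean $|x|\le Cy$ for a constant $C$, which may change from line to line, and $x\asymp y$ means $x\ll y\ll x$. We put $[x]_r=\min\{1,x/r\}$. If $X(b)=\int_\R e^{-ibt}\xi(t)\,dt$, we write $X=\hat\xi$ and call $\xi$ the \emph{kernel} of $X$. We fix an even $C^\infty$ function $\chi:\R\to[0,1]$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. We also fix a $C^\infty$ function $w_0\ge0$ supported in $(0,1)$ with $\int w_0=1$.

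\section{Statement of the main results}\label{sec-main}

\paragraph{Gibbs-Markov maps}
Let $F:Y\to Y$ be a full branch Gibbs-Markov map with countable partition $\alpha$ and invariant probability measure $\mu$, see~\cite{Aaronson,AD}. We identify $F$ with the shift on sequences $y=(y_0,y_1,\dots)$, $y_j\in\alpha$. For $\theta\in(0,1)$ let $d_\theta(y,y')=\theta^{\min\{n:\,y_n\ne y_n'\}}$. Write $|v|_\theta$ for the Lipschitz constant of $v$, and $|1_av|_\theta$ for its Lipschitz constant on $a$. The Gibbs-Markov property says that $g=\log\frac{d\mu}{d\mu\circ F}$ satisfies $\sup_a|1_ag|_\theta<\infty$. It implies that
\begin{equation}\label{eq-QI}
\mu(E\cap F^{-n}E')\asymp\mu(E)\mu(E')
\end{equation}
uniformly over $n\ge1$, $n$-cylinders $E$ and measurable sets $E'$.

\paragraph{Roof function}
Let $\varphi:Y\to\R$ with $\inf\varphi>2$, and put $\varphi_n=\sum_{j<n}\varphi\circ F^j$. For $\sigma\in[0,1]$ consider the conditions
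\begin{itemize}
\item[(A1$_\sigma$)] $|1_a\varphi|_\theta\ll(\inf_a\varphi)^\sigma$ for $a\in\alpha$.
\item[(A2)] The values $p_1,p_2,p_3$ of $\varphi$ at some three fixed points of $F$ are such that $(p_1-p_3)/(p_2-p_3)$ is Diophantine.
\end{itemize}
The weakest case (A1$_1$) is hypothesis (A1) of~\cite{MT17}. Condition (A2) is hypothesis (A2) of~\cite{MT17} in the corrected form given in~\cite[Section~2.1]{BMT}.

\paragraph{Suspension semiflows and observables}
Let $f_t$ be the suspension of $F$ under $\varphi$, with invariant measure $\mu^\varphi=\mu\times\text{Lebesgue}$. Observables are supported in $\tilde Y=Y\times[0,1]$. We write $v\in F_\theta(\tilde Y)$ if $\|v\|_\theta=|v|_\infty+\sup_u|v(\cdot,u)|_\theta<\infty$. We write $w\in L^{\infty,m}(\tilde Y)$ if $w$, extended by zero to $Y\times\R$, is $C^m$ in $u$ and $|w|_{\infty,m}=\max_{j\le m}|\partial_u^jw|_\infty<\infty$. Set $\bar v=\int v\,d\mu^\varphi$. For $t\ge0$, the correlation $\int v\,w\circ f_t\,d\mu^\varphi$ equals
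\begin{equation}\label{eq-rho}
\rho_{v,w}(t)=\sum_{n\ge0}\int_Y\int_0^1v(y,u)\,w(F^ny,\,t+u-\varphi_n(y))\,du\,d\mu .
\end{equation}
We use this formula to define $\rho_{v,w}$ on all of $\R$. It is bounded and vanishes for $t<-1$.

\paragraph{The stopping time}
Fix a sufficiently large $K$ (see Lemma~\ref{lem-N}) and define
\[
Q_n(y)=\sum_{j<n}\theta^{n-j}|1_{y_j}\varphi|_\theta,\qquad N=\min\{n\ge1:Q_n\le K\},\qquad \psi=\varphi_N.
\]
Under (A1$_0$) we take $K$ so large that $N\equiv1$. Define finite measures on $[0,\infty)$ by
\[
P(I)=\mu(\psi\in I),\qquad \nu(I)=\sum_{j\ge0}\mu(N>j,\ \varphi_j\in I).
\]
Put $A(t)=1/\mu(\varphi>t)$ and $A_k(t)=A(t)^k/(1+t)$ for $t\ge0$, and
\[
\cI_1(\eta,t)=\int_{[(1-\eta)t,t]}A_1(t-x)\,d\nu(x),\qquad
\cI_2(\eta,t)=\int_{[(1-\eta)t,t]}A_2(t-x)\,dP(x).
\]
Following~\cite{CD}, we call a quantity $\cI(\eta,t)\ge0$ \emph{negligible} if
\[
\lim_{\eta\to0}\limsup_{t\to\infty}\cI(\eta,t)/A_1(t)=0.
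\]

\begin{thm}[Mixing]\label{thm-mix}
Assume (A1$_1$), (A2) and $\mu(\varphi>t)=\ell(t)t^{-\beta}$, with $\beta\in(0,1)$ and $\ell$ slowly varying. Then the mixing property
\begin{equation}\label{eq-mix}
\lim_{t\to\infty}\ell(t)t^{1-\beta}\rho_{v,w}(t)=\frac{\sin\beta\pi}{\pi}\,\bar v\bar w
\quad\text{for all $v\in F_\theta(\tilde Y)$, $w\in L^{\infty,1}(\tilde Y)$}
\end{equation}
holds if and only if $\cI_1$ and $\cI_2$ are negligible.
\end{thm}

\begin{rmk}
Under (A1$_0$), $P$ is the distribution of $\varphi$ and $\cI_1=0$. The criterion is then that of~\cite[Theorem~1.4]{CD}. In general $N$ has exponential tails, so at time $t$ the criterion involves only $O(\log t)$ iterates of $F$, whereas a typical orbit makes about $t^\beta$ returns. For $\beta>\frac12$ the criterion always holds, since Lemma~\ref{lem-tail} gives $\cI_1\ll t^{-\beta+\eps}$ and $\cI_2\ll A_2(\eta t)/A(t)$.
\end{rmk}

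For the rates, let $\Phi(b)=\int e^{-ib\varphi}d\mu$ and define
\[
U(t)=\frac1{2\pi}\int_\R e^{ibt}\frac{\chi(b)}{1-\Phi(b)}\,db .
\]
This is the renewal measure of independent copies of $\varphi$, convolved with the kernel of $\chi$. For $\beta\in(0,1)$, $q\in(1,1+\beta]$ and $\sigma\in[0,1]$, set
\begin{equation}\label{eq-kappa}
\kappa=\min\Bigl\{1,\quad q+1-2\beta,\quad 1+\beta-\frac{\sigma\max\{1,2\beta\}}{1+\beta}\Bigr\}.
\end{equation}

\begin{thm}[Rates]\label{thm-rate}
Assume (A1$_\sigma$) and (A2), and let $c>0$. Let $\eps>0$; if $\sigma=0$ we allow $\eps=0$. There exists $m\ge1$ such that the following hold for all $v\in F_\theta(\tilde Y)$, $w\in L^{\infty,m}(\tilde Y)$, $t\ge1$.
\begin{itemize}
\item[(a)] Suppose that $\mu(\varphi>t)\sim ct^{-\beta}$ and
\begin{equation}\label{eq-local}
\mu(t\le\varphi\le t+r)\ll e(r,t):=rt^{-1-\beta}+t^{-q}\quad\text{for $r,t\ge1$}.
\end{equation}
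Then $\rho_{v,w}(t)=U(t)\,\bar v\bar w+O(\|v\|_\theta|w|_{\infty,m}\,t^{-\kappa+\eps})$.
\item[(b)] Suppose that $\mu(\varphi>t)=ct^{-\beta}+O(t^{-q})$. Then
\begin{equation}\label{eq-exp}
\rho_{v,w}(t)=\sum_{1\le j<1/(1-\beta)}d_j\,t^{-j(1-\beta)}\,\bar v\bar w+O(\|v\|_\theta|w|_{\infty,m}\,t^{-\kappa+\eps}),
\end{equation}
where
\[
d_j=\frac{(-c_1)^{j-1}}{c_0^{\,j}\,\Gamma(1-j(1-\beta))},\quad c_0=c\,\Gamma(1-\beta),\quad c_1=\int_0^\infty(\mu(\varphi>t)-ct^{-\beta})\,dt.
\]
\end{itemize}
\end{thm}

\begin{thm}[Optimality]\label{thm-opt}
Let $\beta\in(0,1)$, $q\in(1,1+\beta]$, $\sigma\in[0,1]$. There exist a Bernoulli shift $F$, a roof function satisfying the hypotheses of Theorem~\ref{thm-rate}(b), and observables $v\in F_\theta(\tilde Y)$, $w\in\bigcap_mL^{\infty,m}(\tilde Y)$, for which the error in~\eqref{eq-exp} is not $o(t^{-\kappa})$.
\end{thm}

It follows that the criterion in Theorem~\ref{thm-mix} cannot be replaced by any condition on the distribution of $\varphi$ alone.

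\begin{cor}
Let $\beta\in(0,1)$ and $q\in(1,1+\beta]$. Conditions (A1$_1$), (A2) and $\mu(\varphi>t)=ct^{-\beta}+O(t^{-q})$ imply~\eqref{eq-mix} if $\beta>(\sqrt3-1)/2$. For each $\beta\le(\sqrt3-1)/2$ there are two semiflows satisfying these conditions, with identically distributed roof functions, of which exactly one satisfies~\eqref{eq-mix}.
\end{cor}

\begin{proof}
For $\sigma=1$, we have $\kappa>1-\beta$ if and only if $2\beta^2+2\beta>1$. In that case Theorem~\ref{thm-rate}(b) gives the limit in~\eqref{eq-mix} for smooth $w$, which suffices by Proposition~\ref{prop-few}. Otherwise, the semiflow in Theorem~\ref{thm-opt} violates~\eqref{eq-mix}. Its roof function, constructed in Section~\ref{sec-opt}, takes countably many values. A Bernoulli shift on these values gives a roof function with the same distribution that satisfies (A1$_0$) and (A2). For this roof function, \eqref{eq-mix} follows from Theorem~\ref{thm-rate}(b) with $\sigma=0$.
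\end{proof}

\subsection{Intermittent semiflows}

Let $f$ be as in~\eqref{eq-LSV}. The first return map $F=f^\tau$ to $Y=[\frac12,1]$ is full branch Gibbs-Markov. A Lipschitz roof function $\varphi_X:[0,1]\to(2,\infty)$ induces $\varphi=\sum_{j<\tau}\varphi_X\circ f^j$.

\begin{cor}
Suppose that (A2) holds. Then the conclusion of Theorem~\ref{thm-rate}(a) holds for all $\gamma>1$, and that of Theorem~\ref{thm-rate}(b) holds for $\gamma\in(1,2)$, in both cases with $\kappa=1$ and $\eps=0$.
\end{cor}

\begin{proof}
We use the standard estimates $\mu(\tau=n)\ll n^{-1-\beta}$ and $|f^jy-f^jy'|\ll(n-j)^{-1-\beta}|Fy-Fy'|$ for $y,y'\in\{\tau=n\}$, $j<n$. Summing the second over $j$ gives (A1$_0$). Hence $\varphi=\sum_{j<n}\varphi_X(x_j)+O(1)$ on $\{\tau=n\}$, where $x_j$ is the $j$th preimage of $\frac34$ under the left branch. These sums increase by at least $2$ with each $n$. So $\{t\le\varphi\le t+1\}$ meets boundedly many of the sets $\{\tau=n\}$, all with $n\asymp t$, and~\eqref{eq-local} holds with $q=1+\beta$. Finally, $\mu(\varphi>t)=ct^{-\beta}+O(t^{-2\beta})$ by~\cite[Proposition~2.7]{MT17}, so part~(b) applies with $q=2\beta$ when $\beta>\frac12$.
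\end{proof}

\part{Reinducing}\label{part-ind}

In Parts~\ref{part-ind} and~\ref{part-mix}, the hypotheses of Theorem~\ref{thm-mix} are in force. They are implied by those of Theorem~\ref{thm-rate}.

\section{A roof function with bounded Lipschitz constants}

Each set $\{N=n\}$ is a union of $n$-cylinders. We call these cylinders \emph{blocks}, and write $\alpha^*$ for the set of all blocks. Let $G=F^N$ and $\psi_n=\sum_{j<n}\psi\circ G^j$. Let $\cB$ be the space of bounded Lipschitz functions for the symbolic metric defined by $G$, $\alpha^*$ and $\theta$. This metric dominates $d_\theta$, so $\cB$ contains the bounded $d_\theta$-Lipschitz functions.

\begin{lemma}\label{lem-N}
The following hold for all sufficiently large $K$.
\begin{itemize}
\item[(a)] $\mu(N>n)$ decays exponentially.
\item[(b)] $G$ is a full branch Gibbs-Markov map with an invariant probability measure $\mu^*=h\mu$, where $h,1/h\in\cB$. The pair $(G,\psi)$ satisfies (A1$_0$) and (A2).
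\item[(c)] $\int\sum_{j<N}v\circ F^j\,d\mu^*=\bar N\int v\,d\mu$ for bounded $v:Y\to\mathbb C$, where $\bar N=\int N\,d\mu^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z_j=|1_{y_j}\varphi|_\theta/K$. Then $Q_1\le\theta K(1+z_0)$. If $Q_j>K$, then $Q_{j+1}=\theta(Q_j+Kz_j)\le\theta Q_j(1+z_j)$. Hence $1<\theta^n\prod_{j<n}(1+z_j)$ on $\{N>n\}$. Raise this to the power $\beta/2$ and integrate out the symbols one at a time using~\eqref{eq-QI}. Since $\int z_0^{\beta/2}d\mu\ll K^{-\beta/2}$ by (A1$_1$),
\[
\mu(N>n)\le\theta^{n\beta/2}\int\prod_{j<n}(1+z_j^{\beta/2})\,d\mu\le\theta^{n\beta/2}(1+CK^{-\beta/2})^n .
\]

(b) $G$ maps each block bijectively onto $Y$. For $y,y'$ in the same block,
\[
|\psi(y)-\psi(y')|\le Q_N\,d_\theta(Gy,Gy')\le K d_\theta(Gy,Gy').
\]
The same estimate, with another constant, holds for $\sum_{j<N}g\circ F^j$. This gives (A1$_0$) and the Gibbs-Markov property, and the statement about $h$ is standard~\cite[Chapter~4]{Aaronson}. For $K$ large, the three symbols occurring in (A2) are blocks of length one, so (A2) is inherited.

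(c) The left side defines a finite $F$-invariant measure of mass $\bar N$ that is absolutely continuous with respect to the ergodic measure $\mu$.
\end{proof}

\begin{lemma}\label{lem-tail}
We have $\mu^*(\psi>t)\sim\bar N\mu(\varphi>t)$. Also, for every $\eps>0$ and $r\ge1$,
\[
\int[x]_r\,d\nu(x)\ll r^{-\beta+\eps},\qquad
\int\sum_{j<N}[\varphi_j]_r\,[\varphi\circ F^j]_r\,d\mu\ll r^{-2\beta+\eps}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-N}(a), the terms with $j>C\log r$ contribute $O(r^{-2})$ to both integrals. For the others, use $[\varphi_j]_r\le\sum_{i<j}[\varphi\circ F^i]_r$. Karamata's theorem gives $\int[\varphi]_r\,d\mu\ll\mu(\varphi>r)$. Since $\sup_a\varphi\ll\inf_a\varphi$, both estimates follow from~\eqref{eq-QI}.

Next, $1-e^{-z\psi}=\sum_{j<N}e^{-z\varphi_j}(1-e^{-z\varphi\circ F^j})$. By Lemma~\ref{lem-N}(c), for $\operatorname{Re}z\ge0$,
\begin{equation}\label{eq-defect}
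\bar N\int(1-e^{-z\varphi})\,d\mu-\int(1-e^{-z\psi})\,d\mu^*
=\int\sum_{j<N}(1-e^{-z\varphi_j})(1-e^{-z\varphi\circ F^j})\,d\mu^*.
\end{equation}
The right side is $O(z^{2\beta-\eps})$ as $z\to0^+$. The first claim follows by Karamata's Tauberian theorem~\cite[Corollary~8.1.7]{BGT}.
\end{proof}

\part{Mixing}\label{part-mix}

\section{Proof of Theorem~\ref{thm-mix}}

For a measure $V$ on $[0,\infty)$, write $V\near t=V([t-C,t+C])$. An inequality between such expressions means that for each $C$ on the smaller side, it holds with some $C$ on the larger side. For $k\ge1$ and $0\le M\le\infty$, define
\[
S^M(I)=\sum_{0\le n\le M}\mu(\varphi_n\in I),\qquad
V_k^M(I)=\sum_{0\le n\le M}(n+1)^{k-1}\mu(\psi_n\in I).
\]

\subsection{Reduction to orbits with few returns}

Choose an increasing sequence $a_n$ with $A(a_n)\sim n$. Let $g_\beta$ be the stable density with Laplace transform $\exp(-\Gamma(1-\beta)z^\beta)$. It is bounded, continuous, and positive on $(0,\infty)$.

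\begin{prop}[{\cite[Theorem~2.7 and Remark~2.2]{MT20}}]\label{prop-LLT}
Let $E$ be a union of cylinders of a fixed length, let $E'$ be measurable, and let $r>0$. Then, uniformly in $t>0$ as $n\to\infty$,
\[
a_n\,\mu\bigl(E\cap F^{-n}E'\cap\{\varphi_n\in[t,t+r]\}\bigr)=r\,g_\beta(t/a_n)\mu(E)\mu(E')+o(1).
\]
\end{prop}

The aperiodicity hypothesis of~\cite{MT20} follows from (A2). Indeed, an eigenvalue of modulus one for the transfer operator twisted by $e^{-ib\varphi}$ forces $e^{ibp_1}=e^{ibp_2}=e^{ibp_3}$, and hence $b=0$. By Lemmas~\ref{lem-N} and~\ref{lem-tail}, the proposition applies also to $(G,\psi,\mu^*)$, with a normalising sequence comparable to $a_n$.

\begin{prop}\label{prop-few}
If $S^{\delta A(t)}\near t$ is negligible, as a function of $(\delta,t)$, then~\eqref{eq-mix} holds. Conversely, it is negligible if the limit in~\eqref{eq-mix} holds for $v=1_{\tilde Y}$ and $w(y,u)=w_0(u)$.
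\end{prop}

\begin{proof}
Negligibility does not depend on the window size $C>0$, since $A(t+C)\sim A(t)$. Fix $\delta>0$. As $a_n$ is regularly varying of index $1/\beta>1$, we have $\sum_{n>\delta A(t)}a_n^{-1}\ll A_1(t)$. By Proposition~\ref{prop-LLT} and convergence of Riemann sums,
\[
\frac1{A_1(t)}\sum_{n>\delta A(t)}\mu\bigl(E\cap F^{-n}E'\cap\{\varphi_n\in[t,t+r]\}\bigr)\to r\mu(E)\mu(E')\,I_\delta,
\]
where $I_\delta=\int_\delta^\infty x^{-1/\beta}g_\beta(x^{-1/\beta})\,dx$. As $\delta\to0$, $I_\delta$ increases to the potential density at $1$ of the stable subordinator, namely $1/(\Gamma(\beta)\Gamma(1-\beta))=\frac1\pi\sin\beta\pi$.

Each $v(\cdot,u)$ is a uniform limit of linear combinations of functions $1_E$. Likewise $w$ is a uniform limit of linear combinations of indicators of rectangles in $\tilde Y$. By bounded convergence in $u$, the terms with $n>\delta A(t)$ in~\eqref{eq-rho} sum to $(I_\delta\bar v\bar w+o(1))A_1(t)$. The remaining terms are $O(S^{\delta A(t)}\near t)$. For the special pair $v,w$ they are at least $\frac12S^{\delta A(t)}\near t$, if the window is small enough.
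\end{proof}

\subsection{Weighted renewal measures}

\begin{lemma}\label{lem-cut}
Uniformly in $M$, for all large $t$,
\begin{itemize}
\item[(a)] $S^M\near t\ll(V_1^M*\nu)\near t\ll S^{C(M+1)}\near t+e^{-M}$,
\item[(b)] $t\,V_k^M\near t\ll\int x\,V_{k+1}^M\near{t-x}\,dP(x)$,
\item[(c)] $\int_{[2t/3,t]}V_2^M\near{t-x}\,dP(x)\ll V_1^{M+1}\near t$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A1$_0$) for $G$, the function $\psi_n$ varies by $O(1)$ on each word of $n$ blocks, uniformly in $n$. Deleting a block $a$ from such a word decreases the Birkhoff sum by $\inf_a\psi+O(1)$, because later terms are unchanged and the changes in earlier terms are dominated by a geometric series. By~\eqref{eq-QI}, the measure of the word is comparable to $\mu(a)$ times the measure of the shortened word.

(a) Let $N_l=\sum_{i<l}N\circ G^i$. Each $n\ge0$ is uniquely of the form $N_l+j$ with $0\le j<N\circ G^l$, and then $\varphi_n=\psi_l+\varphi_j\circ G^l$. By~\eqref{eq-QI}, $(V_1^M*\nu)\near t$ is therefore comparable to $\sum_n\mu(n<N_{\lfloor M\rfloor+1},\,|\varphi_n-t|\le C)$. The first inequality follows since $N_l\ge l$. By Lemma~\ref{lem-N}(a) and~\eqref{eq-QI}, $\int e^{\delta N_l}d\mu\le C^l$ for some $\delta>0$, so $\mu(N_l>Cl)\le e^{-l}$ for $C$ large. For each $y$, only boundedly many $\varphi_n(y)$ lie in a given window. This gives the second inequality.

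(b) If $|\psi_n-t|\le C$, then $t\ll\sum_{i<n}\psi\circ G^i$. Deleting the $i$th block, for each of the $n$ values of $i$, gives
\[
t\,\mu(|\psi_n-t|\le C)\ll n\int x\,\mu(|\psi_{n-1}-(t-x)|\le C')\,dP(x).
\]
Multiply by $(n+1)^{k-1}$ and sum over $1\le n\le M$.

(c) Take a block on which $\psi$ assumes a value $x\in[2t/3,t]$, and a word of $n\le M$ blocks on which $\psi_n=t-x+O(1)$. Insert the block in any of the $n+1$ positions. On the resulting word $\psi_{n+1}=t+O(1)$. The inserted block is the only one with $\psi>t/2$, so different choices give different words.
\end{proof}

\begin{lemma}\label{lem-V}
(a) If $k>1/\beta$, then $V_k^\infty\near z\ll A_k(z)$ for $z\ge0$.

\noindent(b) For every $k\ge1$, $A_k(z)\ll V_k^{A(z)}\near z$ for $z\ge0$.
\end{lemma}

\begin{proof}
(a) Proposition~\ref{prop-LLT} for $G$ gives $\sup_z\mu(|\psi_n-z|\le C)\ll a_n^{-1}$. Given the preceding blocks, each block has probability at least $\delta/A(z)$ of satisfying $\inf\psi>z+C$, where $\delta>0$ is constant. Apply the second fact to the first $\lfloor n/2\rfloor$ blocks and the first fact to the rest. By~\eqref{eq-QI},
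\[
\mu(|\psi_n-z|\le C)\ll a_n^{-1}e^{-\delta n/(2A(z))}.
\]
Since $n^{k-1}/a_n$ is regularly varying of index greater than $-1$, the claim follows by Karamata's theorem.

(b) For large $z$ and $A(z)/2\le n\le A(z)$, Proposition~\ref{prop-LLT} for $G$ gives $1/z\ll\mu(|\psi_n-z|\le1)$. For bounded $z$, use the term $n=0$ and a large window.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mix}]
By Proposition~\ref{prop-few} and Lemma~\ref{lem-cut}(a), property~\eqref{eq-mix} holds if and only if $(V_1^{\delta A(t)}*\nu)\near t$ is negligible for every window size.

\emph{Necessity.} Let $\eta<\frac13$ and $M=2\eta^\beta A(t)$, so that $M\ge A(\eta t)$ for large $t$. By Lemma~\ref{lem-V}(b), $\cI_1(\eta,t)\ll(V_1^M*\nu)\near t$. By Lemmas~\ref{lem-V}(b) and~\ref{lem-cut}(c), and since $\nu(\{0\})=1$,
\[
\cI_2(\eta,t)\ll V_1^{M+1}\near t\le(V_1^{M+1}*\nu)\near t .
\]
Hence both are negligible.

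\emph{Sufficiency.} We claim that $V_k^\infty\near t\ll A_k(t)$ for all $k\ge1$. This holds for large $k$ by Lemma~\ref{lem-V}(a), and it is trivial for bounded $t$. Assume it for $k+1$, and fix $\eta$ with $\cI_2(\eta,t)\ll A_1(t)$. Lemma~\ref{lem-tail} gives $\int_0^tx\,dP\ll t/A(t)$. Write $t'=t+C$. By Lemma~\ref{lem-cut}(b), splitting the integral at $(1-\eta)t'$,
\[
t\,V_k^\infty\near t\ll\int_0^{t'}xA_{k+1}(t'-x)\,dP(x)
\ll A_{k+1}(t)\frac{t}{A(t)}+tA(t)^{k-1}\cI_2(\eta,t')\ll A(t)^k .
\]
The claim follows by downward induction.

Now repeat this step with $k=1$, finite $M$ and arbitrary $\eta$. Use $V_2^M\le(M+1)V_1^\infty$ in the first part of the integral and $V_2^M\le V_2^\infty$ in the second. For large $z$ this gives
\[
V_1^M\near z\le C_\eta(M+1)/z+C\,\cI_2(\eta,z+C),
\]
with $C$ independent of $\eta$. Take $M=\delta A(t)$, and let $t\to\infty$, $\delta\to0$, $\eta\to0$ in this order. We find that $\sup_{\eta't/2\le z\le t}V_1^{\delta A(t)}\near z$ is negligible for each fixed $\eta'>0$. Finally,
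\[
(V_1^{\delta A(t)}*\nu)\near t\le\nu(\R)\sup_{\eta't/2\le z\le t}V_1^{\delta A(t)}\near z+C\,\cI_1(\eta',t+C),
\]
where the last term comes from the claim with $k=1$. Letting $\eta'\to0$ shows that the left side is negligible.
\end{proof}

\part{Rates of mixing}\label{part-rate}

In Sections~\ref{sec-funct} and~\ref{sec-rates} we assume the hypotheses of Theorem~\ref{thm-rate}(a), which follow from those of part~(b). We fix a small $\eps\in(0,\min\{\beta,\kappa\})$, except that $\eps=0$ and $N\equiv1$ when $\sigma=0$. Put
\[
s(t)=t^{\sigma/(1+\beta)} .
\]

\section{Functional analytic estimates}\label{sec-funct}

\subsection{Estimates for short Birkhoff sums}

The next lemma is the source of the third exponent in~\eqref{eq-kappa}.

\begin{lemma}\label{lem-short}
Let $1\le r\le t$ and $1\le n\ll\log 2t$. For $I\subset\{0,\dots,n-1\}$ put $\varphi_I=\sum_{i\in I}\varphi\circ F^i$. For $i\in I$, let $\Omega_i=\{\varphi_I\in[t,t+r],\ \varphi\circ F^i\ge t/n\}$, so these sets cover $\{\varphi_I\in[t,t+r]\}$. Then
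\begin{itemize}
\item[(a)] $\int_{\Omega_i}[\varphi\circ F^j]_z\,d\mu\ll n^3z^{-\beta}e(r+t^\sigma,t)$ for $z\ge1$ and $j<n$, $j\ne i$,
\item[(b)] $\mu(\varphi_I\in[t,t+r])\ll n^5e(r+s(t),t)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may suppose that $t$ is large.

(a) Let $X_l=\inf_{y_l}\varphi$. On $\Omega_i$ all terms of $\varphi_I$ are at most $2t$, so $\varphi_I=\sum_{l\in I}X_l+O(nt^\sigma)$ by (A1$_\sigma$). Fix all the symbols $y_l$ with $l<n$, $l\neq i$. On the symbols $y_i$ that remain possible, $\varphi$ lies in an interval of length $O(r+nt^\sigma)$ contained in $[t/(Cn),\infty)$. By~\eqref{eq-local}, these symbols have total measure $O(n^3e(r+t^\sigma,t))$. Now sum over the other symbols, using~\eqref{eq-QI}, $[\varphi\circ F^j]_z\ll[X_j]_z$ and $\int[X_j]_z\,d\mu\ll z^{-\beta}$.

(b) Write $s=s(t)$. On the part of $\Omega_i$ where $\varphi_I-\varphi\circ F^i\le s$, we have $\max\{t-s,t/n\}\le\varphi\circ F^i\le t+r$. This part has measure $O(n^2e(r+s,t))$. On the rest of $\Omega_i$, we have $\sum_{j\in I\setminus\{i\}}[\varphi\circ F^j]_s\ge1$. By~(a), its measure is $O(n^4s^{-\beta}e(r+t^\sigma,t))$. Since $s^{-\beta}t^\sigma=s$, summing over $i$ completes the proof.
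\end{proof}

\subsection{Local Wiener algebras}

For $r\ge1$ and $t\in\R$, put $x=r+|t|$ and
\[
\omega_r(t)=x^\eps r^\beta\Bigl\{\bigl(r+s(x)\min\{r,s(x)\}^\beta\bigr)x^{-1-\beta}+r^\beta x^{-q}\Bigr\}.
\]
All powers of $x$ that occur have exponents in $[-2,0]$. Hence $\omega_r$ decreases in $|t|$, and
\begin{equation}\label{eq-weight}
\omega_r(t/2)\le4\omega_r(t),\qquad\omega_r(t)\ge(1+|t|/r)^{-2}.
\end{equation}
For a function $\xi$ on $\R$ with values in a Banach space, let
\[
\|\xi\|_r=\int\|\xi(t)\|\,dt+r\sup_t\frac{\|\xi(t)\|}{\omega_r(t)} .
\]
In a convolution evaluated at $t$, one of the two arguments has modulus at least $|t|/2$. So $\|\xi_1*\xi_2\|_r\le4\|\xi_1\|_r\|\xi_2\|_r$. For a function $X$ on an interval $J=[b_0-1/r,b_0+1/r]$, define
\[
\|X\|_J=\inf\{\|\xi\|_r:\hat\xi=X\text{ on }J\}.
\]
This norm is complete, and $\|X_1X_2\|_J\le4\|X_1\|_J\|X_2\|_J$ for any bilinear product of norm at most one. Implied constants below do not depend on $J$.

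Let $\chi_J(b)=\chi(r(b-b_0))$ and $\Theta_r(t)=r^{-1}(1+|t|/r)^{-3}$. Say that $X$ is \emph{smooth of size $M$} if $\|X^{(i)}\|\ll Mr^i$ on $\operatorname{supp}\chi_J$ for $i\le3$. Integrating by parts, the kernel of $\chi_JX$ is then $O(M\Theta_r)$, and so $\|X\|_J\ll M$.

\begin{prop}\label{prop-conv}
Let $\Lambda$ be a measure on $[0,\infty)$ of mass at most $M$, with $\Lambda([t,t+r])\le M\omega_r(t)$ for $t\ge r$. Then $\|\Theta_r*\Lambda\|_r\ll M$.
\end{prop}

\begin{proof}
The integral bound is clear, as is the pointwise bound for $|t|\le2r$. For $|t|>2r$, the mass in $[0,|t|/2)$ contributes at most $M\Theta_r(t/2)$. Divide $[|t|/2,\infty)$ into intervals of length $r$. Each has mass at most $M\omega_r(t/2)$, so together they contribute $O(M\omega_r(t/2)/r)$. Now use~\eqref{eq-weight}.
\end{proof}

We have $(P+\nu)(I)\le\sum_j\mu(N\ge j,\,\varphi_j\in I)$, and the terms with $j>C\log 2t$ sum to $O(t^{-2})$. Hence Lemma~\ref{lem-short}(b), or~\eqref{eq-local} itself when $\sigma=0$, gives
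\begin{equation}\label{eq-Pnu}
(P+\nu)([t,t+r])\ll t^\eps e(r+s(t),t)\ll r^{-\beta}\omega_r(t)\quad\text{for }t\ge r.
\end{equation}

\subsection{Estimates for the twisted transfer operators}

Let $L:\cB\to\cB$ be the transfer operator of $(G,\mu^*)$. Define $L(b)f=L(e^{-ib\psi}f)$, $\Phi^*(b)=\int e^{-ib\psi}d\mu^*$, and
\[
\Delta(b)=L-L(b),\quad T(b)=(I-L(b))^{-1},\quad Z=(1-\Phi)^{-1},\quad Z^*=(1-\Phi^*)^{-1}.
\]

\begin{lemma}\label{lem-L}
If $X$ is any of $L(\cdot)$, $\Phi$, $\Phi^*$, then $\|X-X(b_0)\|_J\ll(1+|b_0|)r^{-\beta}$. Also, $\|\Delta(b)\|\ll|b|^\beta$ for $|b|\le2$.
\end{lemma}

\begin{proof}
For $a\in\alpha^*$ let $x_a=\inf_a\psi$ and $L_a(b)f=L(1_ae^{-ib\psi}f)$. On $a$, the function $\psi-x_a$ has bounded Lipschitz norm. So $e^{ibx_a}L_a(b)$ and its first three derivatives have norm $O((1+|b|)\mu(a))$. If $x_a\le r$, it follows that $L_a-L_a(b_0)$ is smooth of size $(1+|b_0|)\mu(a)x_a/r$. If $x_a>r$, we treat $L_a$ and $L_a(b_0)$ separately. In both cases the kernel of $\chi_J(L_a-L_a(b_0))$ is
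\[
\ll(1+|b_0|)\,\mu(a)[x_a]_r\,\bigl(\Theta_r(t)+\Theta_r(t-x_a)\bigr).
\]
By Lemma~\ref{lem-tail}, $\sum_a\mu(a)[x_a]_r\ll r^{-\beta}$. The bound for $L(\cdot)$ now follows from~\eqref{eq-Pnu} and Proposition~\ref{prop-conv}.

In the same way, the kernel of $\chi_J(b)(e^{-ibx}-e^{-ib_0x})$ is $\ll[x]_r(\Theta_r(t)+\Theta_r(t-x))$. Integrating over the distributions of $\varphi$ and $\psi$ gives the bounds for $\Phi$ and $\Phi^*$. Finally, $\|\Delta(b)\|\ll\sum_a\mu(a)\min\{1,|b|x_a\}\ll|b|^\beta$.
\end{proof}

The second part of the next lemma is an estimate of Dolgopyat type~\cite{Dolgopyat}, cf.~\cite[Lemma~4.4]{MT17}. Under (A2) it has a short proof, which we include.

\begin{lemma}\label{lem-Dolg}
For $0<|b|\le2$, we have $\sum_n\|L(b)^n\|+|Z(b)|+|Z^*(b)|\ll|b|^{-\beta}$. There exists $\zeta>0$ such that $\sum_n\|L(b)^n\|\ll|b|^\zeta$ for $|b|\ge1$.
\end{lemma}

\begin{proof}
The tails of $\varphi$ and $\psi$ give $1-\Phi(b)\sim c_0(ib)^\beta$ and $1-\Phi^*(b)\sim\bar Nc_0(ib)^\beta$ as $b\to0$, see~\cite{GL,AD}. The operator $L$ has a spectral gap. So for small $b$, $L(b)$ has a simple leading eigenvalue $\lambda(b)$ and $\|L(b)^n\|\ll|\lambda(b)|^n$. The eigenfunction $f_b$ with $\int f_b\,d\mu^*=1$ satisfies $\|f_b-1\|\ll|b|^\beta$, whence
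\[
\lambda(b)=\Phi^*(b)-\int\Delta(b)(f_b-1)\,d\mu^*=\Phi^*(b)+O(|b|^{2\beta}).
\]
As $\operatorname{Re}(ib)^\beta=|b|^\beta\cos\frac{\beta\pi}2$, we get $1-|\lambda(b)|\asymp|b|^\beta$. This proves the first claim for $|b|\le\delta$, some $\delta>0$. The distributions of $\varphi$ and $\psi$ contain $p_1,p_2,p_3$ in their supports, so $|\Phi|,|\Phi^*|<1$ for $b\ne0$. It remains to bound $\sum_n\|L(b)^n\|$ for $|b|\ge\delta$.

By (A1$_0$) for $G$, we have the usual inequalities $|L(b)^nf|_\infty\le|f|_\infty$ and $|L(b)^nf|_\theta\le C_0(1+|b|)|f|_\infty+\theta^n|f|_\theta$, with Lipschitz constants taken in $\cB$. Let
\[
\|f\|_b=\max\{|f|_\infty,\ |f|_\theta/(2C_0(1+|b|))\}.
\]
If $\|f\|_b\le1$, then $\|L(b)^nf\|_b\le\max\{|L(b)^nf|_\infty,\frac12+\theta^n\}$.

Call the blocks of the three fixed points $1,2,3$. Given $y$, let $y^0=1^n2^n3^ny$. Obtain $y^i$, $i=1,2,3$, by inserting one more symbol $i$ at the start of the run $i^n$. These are three preimages of $y$ under $G^{3n+1}$, they all begin with $1^n$, and
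\[
\psi_{3n+1}(y^i)=\psi_{3n}(y^0)+p_i+O(\theta^n).
\]
The weights of all preimages in $L^{3n+1}$ sum to $1$, and those of the $y^i$ are at least $\delta_0^n$ for some $\delta_0>0$. Hence, for $\|f\|_b\le1$,
\[
|L(b)^{3n+1}f(y)|\le1-\delta_0^n\Bigl(3-|e^{-ibp_1}+e^{-ibp_2}+e^{-ibp_3}|-C(1+|b|)\theta^n\Bigr).
\]
By (A2), for $|b|\ge\delta$ the distance to $2\pi\mathbb Z$ of either $b(p_1-p_3)$ or $b(p_2-p_3)$ is at least a fixed negative power of $2+|b|$. Taking $n=\lceil C\log(2+|b|)\rceil$ gives $\|L(b)^{3n+1}\|_b\le1-(2+|b|)^{-\zeta'}$ for some $\zeta'>0$. The result follows by summing a geometric series.
\end{proof}

Fix a large constant $C_*\ge4$. We call $J$ a \emph{low cell} if $0<|b_0|\le2$ and $r=C_*/|b_0|$. We call it a \emph{high cell} if $|b_0|\ge1$ and $r=C_*|b_0|^{(\zeta+1)/\beta}$.

\begin{cor}\label{cor-T}
On low cells, $\|T\|_J+\|Z\|_J+\|Z^*\|_J\ll r^\beta$ and $\|\Delta\|_J\ll r^{-\beta}$. On high cells, $\|T\|_J\ll|b_0|^\zeta$.
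\end{cor}

\begin{proof}
By Lemmas~\ref{lem-L} and~\ref{lem-Dolg}, $X(b)=(L(b)-L(b_0))T(b_0)$ satisfies $\|X\|_J\ll C_*^{-\beta}$ on every cell, with a constant independent of $C_*$. For $C_*$ large, the series $T=T(b_0)\sum_nX^n$ converges, and $\|T\|_J\ll\|T(b_0)\|$. The same argument applies to $Z$ and $Z^*$. The bound for $\Delta$ is immediate from Lemma~\ref{lem-L}.
\end{proof}

\subsection{Estimates within a block}

Define a bilinear form on $L^\infty(Y)\times L^\infty(Y)$ by
\[
B(b)(f_1,f_2)=\int f_1\sum_{j<N}e^{-ib\varphi_j}f_2\circ F^j\,d\mu^* .
\]
Let $D(b)$ be the right side of~\eqref{eq-defect} at $z=ib$. Then~\eqref{eq-defect} becomes
\begin{equation}\label{eq-ZZ}
\bar NZ^*=Z+ZZ^*D .
\end{equation}

\begin{lemma}\label{lem-BD}
On all cells, $\|B\|_J\ll1$. On low cells, $\|B-B(0)\|_J\ll r^{\eps-\beta}$ and $\|D\|_J\ll r^{\eps-2\beta}$.
\end{lemma}

\begin{proof}
If $\sigma=0$, then $B$ is constant and $D=0$. So let $\sigma>0$. The kernel of $\chi_JB$ is $O(\Theta_r*\nu)$, and the first bound follows from~\eqref{eq-Pnu} and Proposition~\ref{prop-conv}.

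On a low cell, $1-e^{-ibx}$ is smooth of size $x/r$ if $x\le r$. If $x>r$, we treat its two terms separately. Thus the kernel of $\chi_J(b)(1-e^{-ibx})$ is $\ll[x]_r(\Theta_r(t)+\Theta_r(t-x))$. The second bound follows as before, using Lemma~\ref{lem-tail} for the total mass.

Similarly, the kernel of $\chi_JD$ is $O(\Theta_r*\Lambda)$, where
\[
\Lambda=\int\sum_{j<N}[\varphi_j]_r[\varphi\circ F^j]_r\bigl(\delta_0+\delta_{\varphi_j}+\delta_{\varphi\circ F^j}+\delta_{\varphi_{j+1}}\bigr)\,d\mu
\]
and $\delta_x$ is the unit mass at $x$. By Lemma~\ref{lem-tail}, $\Lambda$ has mass $O(r^{\eps-2\beta})$. In $\Lambda([t,t+r])$, $t\ge r$, we discard the terms with $j>C\log2t$ at a cost $O(t^{-2})$. Each remaining point mass in $[t,t+r]$ is located at some $\varphi_I$ with $I\subset\{0,\dots,j\}$. Its weight is at most $1$, and it is also at most $\sum_{l\le j,\,l\ne i}[\varphi\circ F^l]_r$ for every $i\le j$. The two parts of Lemma~\ref{lem-short} therefore give
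\[
\Lambda([t,t+r])\ll t^\eps\min\{e(r+s(t),t),\ r^{-\beta}e(r+t^\sigma,t)\}\ll r^{-2\beta}\omega_r(t).
\]
In the last step we used the first entry of the minimum for $r\le s(t)$ and the second for $r>s(t)$. Now apply Proposition~\ref{prop-conv}.
\end{proof}

\section{Higher order asymptotics and rates of mixing}\label{sec-rates}

We now prove Theorem~\ref{thm-rate}. Normalise so that $\|v\|_\theta=|w|_{\infty,m}=1$, and write $\rho=\rho_{v,w}$. Let
\[
v_b=\int_0^1e^{ibu}v(\cdot,u)\,du,\qquad w_b=\int_0^1e^{-ibu}w(\cdot,u)\,du .
\]
On every cell, $v_b/h\in\cB$ is smooth of size $1$. Integrating by parts, $w_b\in L^\infty(Y)$ is smooth of size $(1+|b_0|)^{-m}$.

In~\eqref{eq-rho}, the terms with $N_l\le n<N_{l+1}$, where $N_l=\sum_{i<l}N\circ G^i$, sum to a continuous integrable function with Fourier transform $B(b)(L(b)^l(v_b/h),w_b)$. By Lemma~\ref{lem-Dolg}, these transforms are absolutely summable in $L^1(\R)$ once $m>\zeta+1$. Hence
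\begin{equation}\label{eq-inv}
\rho(t)=\frac1{2\pi}\int_\R e^{ibt}\hat\rho(b)\,db,\qquad\hat\rho(b)=B(b)\bigl(T(b)(v_b/h),w_b\bigr).
\end{equation}

\begin{lemma}\label{lem-rho}
On low cells, $\|\hat\rho-\bar v\bar wZ\|_J\ll r^\eps$. On high cells, $\|\hat\rho\|_J\ll|b_0|^{\zeta-m}$.
\end{lemma}

\begin{proof}
The second statement follows from~\eqref{eq-inv}, Corollary~\ref{cor-T} and Lemma~\ref{lem-BD}. For the first, let $\Pi f=\int f\,d\mu^*$ and $S=\sum_{n\ge0}L^n(I-\Pi)$. Applying $S$ and $\Pi$ to the identity $(I-L)T=I-\Delta T$ gives
\[
(I-\Pi)T=S(I-\Delta T),\qquad \Pi=\Pi\Delta T=(1-\Phi^*)\Pi T+\Pi\Delta(I-\Pi)T.
\]
Solving for $\Pi T$ and adding, we obtain
\[
T=Z^*\Pi+(I-Z^*\Pi\Delta)\,S\,(I-\Delta T).
\]
By Corollary~\ref{cor-T}, the last term has norm $O(1)$. So, with errors measured in $\|\cdot\|_J$,
\begin{align*}
\hat\rho&=Z^*\int v_b\,d\mu\;B(b)(1,w_b)+O(1)
=\bar NZ^*\int v_b\,d\mu\int w_b\,d\mu+O(r^\eps)\\
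&=Z\int v_b\,d\mu\int w_b\,d\mu+O(r^\eps).
\end{align*}
The second equality uses Lemmas~\ref{lem-BD} and~\ref{lem-N}(c). The third uses Lemma~\ref{lem-BD} and~\eqref{eq-ZZ}. Finally, $\int v_b\,d\mu\int w_b\,d\mu-\bar v\bar w$ is smooth of size $1/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rate}(a)]
The function $\rho-\bar v\bar wU$ is the inverse Fourier transform of $\chi(\hat\rho-\bar v\bar wZ)+(1-\chi)\hat\rho$. Using a partition of unity, write $\chi$ on $\R\setminus\{0\}$ as a sum of functions that are smooth of size $1$ and supported in low cells, with boundedly many cells for each dyadic range of $r$. Write $1-\chi$ similarly using high cells, with $O(r)$ of them centred in each unit interval. The piece of a function $X$ belonging to the cell $J$ contributes
\begin{equation}\label{eq-cell}
O\bigl(\|X\|_J\,r^{-1}\min\{1,\omega_r(t)\}\bigr)
\end{equation}
to the inverse transform at $t$.

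Write $s=s(t)$, and let $r$ run over powers of $2$. By Lemma~\ref{lem-rho}, the low cells contribute at most a constant times
\[
\sum_{r>t}r^{\eps-1}+\sum_{r\le t}r^{\eps-1}\omega_r(t)
\ll t^{2\eps}\Bigl\{t^{-1}+st^{-1-\beta}\sum_{r\le t}r^{\beta-1}\min\{r,s\}^\beta+t^{-q}\sum_{r\le t}r^{2\beta-1}\Bigr\}.
\]
The second term in braces is $\ll s^{\max\{1,2\beta\}}t^{-1-\beta}\log2s$. The third is $\ll t^{2\beta-1-q}+t^{-q}\log 2t$. Since $q>1$, and $s=1$ when $\sigma=0$, the total is $O(t^{-\kappa+3\eps})$.

For the high cells, note that $\omega_r(t)\ll r^2t^{-\kappa+\eps}$. Their total contribution is thus
\[
\ll t^{-\kappa+\eps}\sum_{n\ge1}n^{\zeta-m+2(\zeta+1)/\beta},
\]
and the sum converges for $m$ large. Replacing $\eps$ by $\eps/3$ completes the proof.
\end{proof}

Part~(b) of the theorem follows from part~(a) and the next result.

\begin{prop}\label{prop-U}
If $\mu(\varphi>t)=ct^{-\beta}+O(t^{-q})$, then for $t\ge1$,
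\[
U(t)=\sum_{1\le j<1/(1-\beta)}d_jt^{-j(1-\beta)}+O(t^{-1}+t^{-(q+1-2\beta)}).
\]
\end{prop}

\begin{proof}
In this proof we replace $\omega_r(t)$ by $(1+|t|/r)^{-q}$, which also satisfies~\eqref{eq-weight}. Since $e(r,t)\ll r^{-\beta}(r/t)^q$ for $t\ge r$, the arguments for $\Phi$ and $Z$ in Lemma~\ref{lem-L} and Corollary~\ref{cor-T} still apply. So $\|Z\|_J\ll r^\beta$ on low cells, for $C_*$ large.

Let $H(x)=\mu(\varphi>x)-cx^{-\beta}$, which is integrable on $(0,\infty)$. Then $1-\Phi=\Psi+\Xi$, where
\[
\Psi(b)=c_0(ib)^\beta+c_1ib,\qquad\Xi(b)=ib\int_0^\infty(e^{-ibx}-1)H(x)\,dx .
\]
The measure $[x]_r|H(x)|\,dx$ has mass $O(r^{1-q})$, and it gives mass $O(rt^{-q})$ to $[t,t+r]$ for $t\ge r$. The factor $ib$ is smooth of size $1/r$. Hence $\|\Xi\|_J\ll r^{-q}$ by Proposition~\ref{prop-conv}. Since $\operatorname{Re}\Psi\asymp|b|^\beta$, the function $1/\Psi$ is smooth of size $r^\beta$. Therefore $Z-1/\Psi=-Z\Xi/\Psi$ has norm $O(r^{2\beta-q})$. By~\eqref{eq-cell}, its contribution to $U(t)$ is
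\[
\ll\sum_rr^{2\beta-q-1}\min\{1,(r/t)^q\}\ll t^{2\beta-1-q}+t^{-q}\log2t .
\]

Expanding in a finite geometric series,
\[
\frac1{\Psi(b)}=\sum_{1\le j<1/(1-\beta)}(-c_1)^{j-1}c_0^{-j}(ib)^{j(1-\beta)-1}+\Psi_1(b),
\]
where $\Psi_1$ is smooth of size $1$ on low cells. So $\Psi_1$ contributes $\ll\sum_rr^{-1}\min\{1,(r/t)^q\}\ll t^{-1}$. For $p\in(0,1)$, the inverse transform of $\chi(b)(ib)^{p-1}$ is the convolution of $1_{\{t>0\}}t^{-p}/\Gamma(1-p)$ with a Schwartz function of integral $1$. It equals $t^{-p}/\Gamma(1-p)+O(t^{-1})$, and the result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-opt}}\label{sec-opt}

We give one example for each entry in~\eqref{eq-kappa}. Let $F$ be the Bernoulli shift on the symbols $1,2,\dots$, with $\mu(y_0\ge n)=n^{-\beta}$ unless stated otherwise. Put $\varphi^0(1)=3+\sqrt2$, $\varphi^0(2)=4$, and $\varphi^0(n)=n$ for $n\ge3$. Every roof function that equals $\varphi^0(y_0)$ for $y_0\le3$ satisfies (A2).

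\subsection{The case $\kappa=1$}

Take $\varphi=\varphi^0(y_0)$, so that (A1$_0$) holds and $\mu(\varphi>t)=t^{-\beta}+O(t^{-1-\beta})$. Let $w=w_0(u)$, and let $v=\cos(\log y_0)-\int\cos(\log y_0)\,d\mu$ on $\tilde Y$. Then $\bar v=0$. By~\eqref{eq-rho} and independence, as $z\to0^+$,
\[
R(z):=\int_\R e^{-zt}\rho(t)\,dt=-(1+O(z))\frac{\int v\,(1-e^{-z\varphi})\,d\mu}{\int(1-e^{-z\varphi})\,d\mu}.
\]
Comparison with an integral gives $\int y_0^{\,i}(1-e^{-z\varphi})\,d\mu=-\beta\Gamma(i-\beta)z^{\beta-i}+o(z^\beta)$, where $i=\sqrt{-1}$. So $R(z)=C'+\operatorname{Re}(C''z^{-i})+o(1)$ with $C''\ne0$, and $R(z)-R(2z)\not\to0$. But $\rho(t)=o(1/t)$ would imply $R(z)-R(2z)\to0$, because $\int_0^\infty(e^{-zt}-e^{-2zt})t^{-1}dt=\log2$.

\subsection{The case $\kappa=q+1-2\beta<1$}

Take $\mu(y_0\ge n)=\frac12(n^{-\beta}+n^{-q})$, $\varphi=\varphi^0(y_0)$, $v=1_{\tilde Y}$ and $w=w_0(u)$. Since $q<2\beta<1+\beta$, we have $\mu(\varphi>t)-\frac12t^{-\beta}\sim\frac12t^{-q}$. Hence
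\[
\int(1-e^{-z\varphi})\,d\mu=c_0z^\beta+c_1z+\tfrac12\Gamma(1-q)z^q(1+o(1)).
\]
The Laplace transform of $\rho$ is the reciprocal of this, multiplied by $1+O(z)$. So the Laplace transform of the error in~\eqref{eq-exp} is asymptotic to a nonzero multiple of $z^{q-2\beta}=z^{\kappa-1}$. An error $o(t^{-\kappa})$ would have transform $o(z^{\kappa-1})$.

\subsection{The remaining case}

Here $\kappa=1+\beta-\sigma\max\{1,2\beta\}/(1+\beta)<1$, and in particular $\sigma>0$.

\paragraph{The roof function}
Choose a rapidly increasing sequence of integers $t_k$, and let $s_k=\lfloor s(t_k)\rfloor$. For a small constant $\delta>0$, define sets of integers
\[
S_k=(s_k,2s_k],\qquad I_k'=(t_k,t_k+\delta t_k^\sigma],\qquad I_k=[t_k-2s_k,t_k+t_k^\sigma].
\]
We may assume that the sets $S_k$, $I_k$, $k\ge1$, are pairwise disjoint and lie in $[5,\infty)$, that $4s_k\le t_k$, and that $\mu(y_0\in S_k)\le\frac12$. Let
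\[
\Omega_k=\{y_0\in I_k',\ y_1\in S_k\},\qquad\pi_k=\mu(\Omega_k)\asymp t_k^{\sigma-1-\beta}s_k^{-\beta}\asymp s_kt_k^{-1-\beta}.
\]
Define $\varphi=t_k-y_1$ on $\Omega_k$, and $\varphi=\varphi^1(y_0)$ outside $\bigcup_k\Omega_k$. Here $\varphi^1=\varphi^0$ outside $\bigcup_kI_k$, while $\varphi^1:I_k\to I_k$ is chosen as follows to restore the tail. Consider the two measures on $I_k$ given by
\[
\mu_1(n)=\mu(\{y_0=n\}\setminus\Omega_k),\qquad\mu_2(n)=\mu(y_0=n)-\mu(\Omega_k\cap\{\varphi=n\}).
\]
We have $\mu(\Omega_k\cap\{\varphi=n\})\ll\delta t_k^{\sigma-1-\beta}s_k^{-1-\beta}\ll\delta t_k^{-1-\beta}$, so $\mu_2\ge0$ for $\delta$ small. The two measures have equal mass, and their atoms are $O(t_k^{-1-\beta})$. Let $\varphi^1(n)$ be the least $x\in I_k$ with $\mu_2([0,x])\ge\mu_1([0,n])$. Then $\mu_1(\varphi^1\le x)=\mu_2([0,x])+O(t_k^{-1-\beta})$, and therefore
\[
\mu(\varphi>t)=t^{-\beta}+O(t^{-1-\beta}).
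\]
In particular, $\mu(\varphi^1(y_0)=n)\le2\mu(\varphi=n)\ll n^{-1-\beta}$. The function $\varphi$ depends only on $y_0,y_1$, and it varies by $O(t_k^\sigma)$ on each symbol in $I_k'$. So (A1$_\sigma$) holds. The point of the construction is that $\varphi+\varphi\circ F=t_k$ on $\Omega_k$.

\paragraph{The correlation function}
Take $v=1_{\tilde Y}$ and $w=1_{\{y_0=1\}}w_0(u)/\mu(y_0=1)$, so $\bar v=\bar w=1$. By~\eqref{eq-rho}, $\rho=\xi*\sum_n\nu_n$, where $\xi(t)=\int_0^1w_0(t+u)\,du$ and $\nu_n$ is the distribution of $\varphi_n$ given $y_n=1$. Let $\vartheta=e^{-ib\varphi}-e^{-ib\varphi^1(y_0)}$. Where $\vartheta\neq0$, we have $y_1\ne1$ and $\varphi\circ F=y_1$. By independence,
\[
\hat\nu_n=\hat\nu_{n-1}\int e^{-ib\varphi^1(y_0)}d\mu+\hat\nu_{n-2}\int\vartheta e^{-iby_1}d\mu\quad(n\ge1),\qquad\hat\nu_0=1,\quad\hat\nu_{-1}=0 .
\]
Summing the corresponding identities for the measures $\nu_n$ shows that $\rho-\xi$ is the convolution of $\rho$ with a finite signed measure. By~\eqref{eq-inv}, this gives
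\[
(1-\Phi+W)\hat\rho=\hat\xi,\qquad W(b)=\int\vartheta\,(1-e^{-iby_1})\,d\mu .
\]
With $\cE=\hat\rho-Z$, we rewrite this as
\begin{equation}\label{eq-W}
W=(1-\Phi)(\hat\xi-1)-(1-\Phi)(1-\Phi+W)\cE .
\end{equation}
Multiplying out the integrand in $W$, we see that $W$ is the transform of $-\sum_k\pi_k\delta_{t_k}$ plus a signed measure on $\N$ with mass $O(n^{-1-\beta})$ at $n$.

\paragraph{Conclusion}
Suppose that the error in~\eqref{eq-exp} is $o(t^{-\kappa})$. By Proposition~\ref{prop-U} with $q=1+\beta$, we then have $\rho(t)-U(t)=o(t^{-\kappa})$ as $t\to\infty$.

Let $J\subset[-1,1]$ be a low cell with $r\le s_k$, and let $\chi_0(b)=\chi(2r(b-b_0))$, which is supported in $J$. The kernel of $\chi_0$ decays rapidly on the scale $r\le t_k^{1/(1+\beta)}$. So in the convolutions below, contributions from distances greater than $t_k/6$ are $O(t_k^{-2})$. We have the following bounds on kernels.
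\[
\begin{array}{l|c|c}
 & L^1\text{ norm} & \text{supremum on }[t_k/3,\infty)\\ \hline
\chi_0^2(\hat\xi-1) & O(1) & O(t_k^{-2})\\
\chi_0(1-\Phi) & O(r^{-\beta}) & O(t_k^{-1-\beta})\\
\chi_0(1-\Phi+W) & O(r^{-\beta}) & O(\pi_k/r)\\
\chi_0\cE & O(r^\eps) & o(t_k^{-\kappa})
\end{array}
\]
In the middle rows, the $L^1$ bounds come from $\int([\varphi]_r+[y_1]_r)\,d\mu\ll r^{-\beta}$. The pointwise bounds come from the masses described above and $t_k^{-1-\beta}\ll\pi_k/r$. In the last row, the $L^1$ bound is Lemma~\ref{lem-rho}. The pointwise bound holds because this kernel is the convolution of $\rho-U$ with the kernel of $\chi_0$.

Multiply~\eqref{eq-W} by $\chi_0^3$ and evaluate the kernels at $t_k$. On the left, the atom at $t_k$ contributes an amount of modulus comparable to $\pi_k/r$, and the rest is $O(t_k^{-1-\beta})$. In each convolution on the right, at least one argument is at least $t_k/3$. Since $t_k^{-1-\beta}\asymp\pi_k/s_k$, we obtain
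\[
\frac{\pi_k}r\ll\frac{\pi_k}{s_k}+r^{\eps-\beta}\frac{\pi_k}r+r^{-2\beta}o(t_k^{-\kappa}).
\]
If $r_0$ is a large constant and $r_0\le r\le s_k/r_0$, the first two terms on the right are absorbed by the left. Thus $r^{2\beta-1}\pi_k=o(t_k^{-\kappa})$, uniformly in such $r$. Choose $r=r_0$ if $\beta\le\frac12$, and $r=s_k/r_0$ if $\beta>\frac12$. Then
\[
r^{2\beta-1}\pi_k\asymp s_k^{\max\{1,2\beta\}}t_k^{-1-\beta}\asymp t_k^{-\kappa}.
\]
This contradiction completes the proof of Theorem~\ref{thm-opt}. \qed

\end{document}
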